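\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}

\title[Mock theta functions modulo $p$]{Mock Theta Functions Modulo $p$:\\
Linear Independence, Mixed Mock Congruences,\\ and the $k$-Rank Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that mock theta functions whose
non-holomorphic parts have linearly independent coefficients modulo $p$ are
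linearly independent over the field of all modular functions modulo $p$, even
up to algebraic functions. Hence a congruence for a mixed mock theta function
on an arithmetic progression forces congruences for all the modular
coefficients of its non-holomorphic part.

We deduce that, for $k\ge3$, no positive even moment of Garvan's $k$-rank
vanishes modulo an odd prime on any arithmetic progression. For Dyson's rank
($k=2$), the second moment has such congruences modulo every prime $p\ge5$.
The proof combines quadratic residue codes on Hecke correspondences, zero
estimates, the larger sieve, and Furstenberg's rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Congruences are among the main rewards for proving that a partition generating
function is modular. By work of Ono and Treneer, a weakly holomorphic modular
form has congruences on arithmetic progressions modulo almost every prime
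\cite{Ono,Treneer}. The same phenomenon occurs for the crank \cite{Mahlburg},
and for Dyson's rank and its moments \cite{BO,BGM}, although the rank is only
mock modular. The non-holomorphic part of a mock theta function is supported
on one square class, so it disappears on suitable progressions.

Many combinatorial series are instead \emph{mixed} mock modular: they are sums
of mock theta functions with modular coefficients \cite{LO}. Garvan's $k$-rank
with $k\ge3$ is a basic example. Jin and Jo \cite{JJ} express its moments
through one vector-valued harmonic Maass form, paired with the Andrews--Gordon
functions. For such series the support argument is unavailable. To decide
whether congruences exist, one must know whether a linear relation with modular
coefficients can hold modulo $p$ without holding for the non-holomorphic parts.
Over $\mathbb C$ the lowering operator detects these parts, but it does not act
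on reductions modulo $p$. We show that no such relation exists for odd $p$.

To state the results, fix an odd prime $p$ and put $\F=\overline{\F}_p$ and
$\mathcal P=\bigcup_N\F((q^{1/N}))$. Let $K\subset\mathcal P$ be the field of
reductions of modular functions on all congruence subgroups, including those
of level divisible by $p$. Let $\Ka$ be its algebraic closure in $\mathcal P$.
It contains the reductions of all modular forms of integral or half-integral
weight. For $f\in\mathcal P$, $B\in\Q$ and an integer $A\ge1$, let $f[B,A]$ be
the part of $f$ with exponents in $B+A\Z$.

\subsection{Linear independence and the congruence criterion}

For an odd periodic function $\beta:\Z\to\mathcal P$, put
\[
 H_\beta=\frac1{\theta(q)}\sum_{0<y<x}\beta(y)q^{x^2-y^2},
 \qquad \theta(q)=\sum_{x\in\Z}q^{x^2}.
\]
For scalar $\beta$ this is the normal form of a mock theta function given by
holomorphic projection \cite{IRR,MOR}. Over $\mathbb C$, up to a scalar and a
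quasimodular correction to the numerator, it has weight $1/2$ and shadow
$\sum y\beta(y)q^{y^2}$. The choice $\beta(y)=y\alpha(y)$, with $\alpha$ even
and periodic, gives weight $3/2$ and shadow $\sum\alpha(y)q^{y^2}$. Higher
powers of $y$ give derivatives. Polynomials are periodic modulo $p$, so one
definition covers all these cases. Functions $\beta$ with values in $K$ give
the mixed mock theta functions.

\begin{theorem}[Linear independence]\label{thm:indep}
Let $t_1,\dots,t_n$ be squarefree positive integers, and let
$\beta_i:\Z\to\F$ be odd and periodic. Suppose that the series
$\sum_{y>0}\beta_i(y)q^{t_iy^2}$ are linearly independent over $\F$. If
$F_1,\dots,F_n\in K$ and
\[
 \sum_iF_i\,H_{\beta_i}(q^{t_i})\in\Ka,
\]
then $F_1=\dots=F_n=0$.
\end{theorem}

\begin{theorem}[Congruence criterion]\label{thm:crit}
Let $M=H_\FF+G$, where $\FF:\Z\to K$ is odd and periodic and $G\in\Ka$. Then
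\[
 M[B,A]\in\Ka\quad\Longleftrightarrow\quad
 \FF(y)[B+y^2,A]=0\ \text{ for every }y\in\Z.
\]
In particular, the condition on the right is necessary for the congruence
$M[B,A]=0$.
\end{theorem}

\subsection{Restricted supports and the \texorpdfstring{$k$}{k}-rank moments}

The main step is a statement about modular functions alone. Write
$\Sigma_Q=\{-y^2:y\in\Z/Q\Z\}$.

\begin{theorem}[Relations with restricted support]\label{thm:support}
Let $F_1,\dots,F_n\in K\cap\F((q))$ be linearly independent over $\F$. There is
an integer $Q$ prime to $p$ with the following property. If
$\Theta_1,\dots,\Theta_n\in\F((q))$ have all their exponents in $\Sigma_Q$
modulo $Q$ and $\sum_iF_i\Theta_i=0$, then every $\Theta_i$ is zero.
\end{theorem}

The minus sign in $\Sigma_Q$ is essential. With squares in place of their
negatives, $F=(1,\theta(q)/\theta(-q))$ and $\Theta=(\theta(q),-\theta(-q))$
give a counterexample for every $Q$.

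\subsubsection*{Combinatorial consequence.}
Put $\lambda=2k-1$. Garvan's $k$-rank counts \cite{Garvan} are given by
\begin{equation}\label{eq:garvan}
 \sum_nN_k(m,n)q^n=\frac1{(q;q)_\infty}\sum_{d\ge1}(-1)^{d-1}
 q^{d(\lambda d-1)/2+|m|d}(1-q^d),
\end{equation}
and their even moments are $M_{2j,k}(n)=\sum_mm^{2j}N_k(m,n)$.

\begin{theorem}[Absence of congruences for $k\ge3$]\label{thm:krank}
Let $k\ge3$ and $j\ge1$, and let $p$ be an odd prime. Every arithmetic
progression $B+A\Z$ of integers contains infinitely many $n$ with
$p\nmid M_{2j,k}(n)$. More precisely, the reduction of
$\sum_{n\equiv B\,(A)}M_{2j,k}(n)q^{n-1/24}$ is transcendental over $K$.
\end{theorem}

By contrast, $M_{2,2}$ vanishes modulo each prime $p\ge5$ on infinitely many
progressions \cite{BGM}. Corollary~\ref{cor:spt} shows that the congruences of
Andrews's smallest parts function also have no analogue for the
generalizations $\operatorname{Spt}_k$ of Dixit and Yee.

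\subsubsection*{Relation to previous work.}
The closest result concerns a single mock theta function. In response to a
question of Ono, Olivetto \cite{Olivetto} showed that certain normalized mock
theta functions, multiplied by their shadows, are not congruent to weakly
holomorphic forms of level prime to $p$. Jin and Jo \cite{JJ2} determine when
their vector-valued lift is congruent to a form of the same weight and type.
Radu's use of the $q$-expansion principle \cite{Radu} was extended to
particular mock theta functions in \cite{AK,Andersen}. Beckwith, Raum and
Richter \cite{BRR} treated Hurwitz class numbers, and Wang \cite{Wang} treated
mock theta functions on progressions of modulus $mp$, with $m$ fixed and $p$
large. These results do not allow several mock theta functions with arbitrary
modular coefficients. That generality is needed here, because the restriction
of one $k$-rank moment to a progression involves a number of mock theta
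functions that grows with the modulus.

Theorem~\ref{thm:support} is related to the inverse large sieve problem
\cite{HV,GH}. A counterexample would have a support that lies in a translate
of the squares, up to sign, modulo every large prime. The sampling argument of
Lemma~\ref{lem:sample} is in the spirit of Walsh's characteristic subsets
\cite{Walsh}. To our knowledge, the aim of finding one rational centre for such
translates also occurs, for denser sets, in the announced proof of Ostmann's
conjecture \cite{Ostmann}. We use no inverse theorem from these works. The
symmetry in Proposition~\ref{prop:symmetry} is the Gleason--Prange symmetry of
extended quadratic residue codes \cite[Chapter~16]{MS}.

\subsection{Organization}
Section~\ref{sec:conv} fixes notation, and Section~\ref{sec:appell} treats a
single mock theta function. Sections~\ref{sec:hecke}--\ref{sec:support} prove
Theorem~\ref{thm:support}. Section~\ref{sec:indep} deduces
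Theorems~\ref{thm:indep} and~\ref{thm:crit}, and Section~\ref{sec:krank}
applies them to the $k$-rank.

\section{Conventions and normalizations}\label{sec:conv}

This section collects the notation and the standard results that we use.

\subsubsection*{Global notation.}
The letter $\ell$ denotes a prime, $q=e^{2\pi i\tau}$, and $J$ is the modular
invariant. The \emph{exponents} of a vector of series are those that occur with
nonzero coefficient in some component, and $\ord$ is the least exponent.
Comparison of leading terms gives the following bound.

\begin{itemize}
\item[(D)] An $\F((q^Q))$-subspace of $\F((q))^n$ has dimension at most $n$
times the number of classes modulo $Q$ that contain the order of one of its
nonzero elements.
\end{itemize}

\subsubsection*{Modular functions modulo $p$.}
Fix a place $\mathfrak p$ of $\overline\Q$ over $p$. For a congruence subgroup
$\Gamma$, let $K(\Gamma)$ consist of the quotients $\bar f/\bar g$, where $f,g$
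are holomorphic forms on $\Gamma$ of the same integral weight $w$, with
$\mathfrak p$-integral algebraic coefficients and $\bar g\ne0$. Then
$K=\bigcup_\Gamma K(\Gamma)$. Each element of $K$ has its coefficients in a
finite field.

\begin{itemize}
\item[(M1)] $K(\Gamma)$ is the residue field of $\overline\Q(X_\Gamma)$ for the
Gauss valuation on $q$-expansions. A residue degree is at most the field
degree. Hence $K(\Gamma)$ is finite over $\F(J)$, and the polar divisor of
$\bar f/\bar g$ has degree at most $w[\mathrm{SL}_2(\Z):\Gamma]/12$.
\item[(M2)] If $p^a\,\|\,N$, then $\Gamma_0(p^a)$ preserves the Gauss valuation
of forms on $\Gamma(N)$, and therefore acts on $K(\Gamma(N))$. This is the
$q$-expansion principle \cite[VII.3.12]{DR}; see also \cite{Radu}.
\item[(M3)] $K$ is stable under $q\mapsto q^t$ for $t\in\Q_{>0}$ and under
$f\mapsto f[B,A]$, and $K\cap\F((q))=\bigcup_NK(\Gamma_1(N))$. For the last two
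facts, multiply the denominator by its translates to make it a series in $q^A$.
\end{itemize}

Some form of weight one reduces to $1$. Thus reductions of forms of integral
weight lie in $K$, and those of half-integral weight lie in $\Ka$.

\subsubsection*{Analytic and dynamical inputs.}
\begin{itemize}
\item[(W)] Weil's bound \cite[Chapter~11]{IK}: for $m$ distinct classes $a_i$
modulo $\ell$, each pattern of signs $\bigl(\frac{r+a_i}\ell\bigr)$ occurs for
$2^{-m}\ell+O_m(\sqrt\ell)$ classes $r$.
\item[(S)] The large sieve \cite[Chapter~7]{IK}: a set of integers in $[1,Y]$
that omits at least $\ell/3$ classes modulo each of $m$ primes $\ell\le\sqrt Y$
has $O(Y/m)$ elements.
\item[(F)] Furstenberg's theorem \cite[Part~IV]{Furstenberg}: a proper closed
subset of $\R/\Z$ that is stable under multiplication by two multiplicatively
independent positive integers is a finite set of rational points.
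\end{itemize}

\section{Appell sums modulo \texorpdfstring{$p$}{p}}\label{sec:appell}

We determine how $H_\beta$ restricts to progressions and show that it is
transcendental when $\beta\ne0$. Write $f\sim g$ if $f-g\in\Ka$. We use the
fact that the functions $a\mapsto\zeta^a\binom am$, with $\zeta\in\F^\times$
and $m\ge0$, span the periodic functions $\Z\to\F$.

\begin{lemma}[Stability]\label{lem:stable}
The field $\Ka$ is stable under $q\mapsto q^t$ and under $f\mapsto f[B,A]$.
\end{lemma}

\begin{proof}
The first assertion follows from (M3). For the second we may therefore assume
$f=\sum f_aq^a\in\F((q))=\F((1/J))$, so that $f$ is separable over $\F(J)$. The
substitution $q\mapsto\zeta(1+w)q$ is a ring homomorphism into $\F((q))[[w]]$,
and the coefficient of $w^m$ in the image of $f$ is
$\sum_a\zeta^a\binom amf_aq^a$. By (M3) the image of $J$ lies in $K[[w]]$.
Hensel's lemma puts the image of $f$ in $\Ka[[w]]$.
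\end{proof}

\begin{lemma}[Change of theta factor]\label{lem:appell}
Let $\Phi:\Z^2\to\F$ be periodic, with $\Phi(-x,-y)=-\Phi(x,y)$ and
$\Phi(x,0)=0$. Put $\FF(y)=\sum_{x\in\Z}\Phi(x,y)q^{x^2}$. Then
\[
 \Lambda(\Phi):=\sum_{0<y<x}\Phi(x,y)q^{x^2-y^2}\sim H_\FF .
\]
\end{lemma}

\begin{proof}
Put $\theta_u=\sum_ru^rq^{r^2}$, $\vartheta_u=\sum_r(-u)^rq^{(r+1/2)^2}$, and
\begin{align*}
 \mathcal L(u,v)&=\sum_{d\in\Z}\frac{u^dq^{d^2}}{1-uvq^{2d}}\\
 &=\frac1{1-uv}+\sum_{x\ge1}u^xq^{x^2}
 +\sum_{0<y<x}(u^xv^y-u^{-x}v^{-y})q^{x^2-y^2}.
\end{align*}
The change-of-variable formula for Appell--Lerch sums
\cite[Theorem~3.3]{HM}, with base $q^2$ and $(x,z_0,z_1)=(-qv,-q,-qu)$, reads
\[
 \mathcal L(u,v)-\frac{\theta_u}{\theta_1}\mathcal L(1,v)
 =-\frac{\eta(2\tau)^3\,\vartheta_{1/u}\,\theta_{uv}}
 {uv\,\theta_1\,\vartheta_v\,\vartheta_{uv}}.
\]
Let $E$ be the left side with the terms $1/(1-uv)$ and $1/(1-v)$ omitted from
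the two copies of $\mathcal L$. Reduce modulo $p$, and put $u=\zeta_1(1+w_1)$
and $v=\zeta_2(1+w_2)$. Then $E\in\mathcal P[[w_1,w_2]]$. The Taylor
coefficients of $\theta_u$ and $\vartheta_u$ are reductions of theta series of
weight $1/2$. Hence $E$ is a quotient of two elements of $\Ka[[w_1,w_2]]$.
Applying a $\Ka$-linear retraction $\mathcal P\to\Ka$ shows that
$E\in\Ka[[w_1,w_2]]$.

It follows that replacing each $u^xv^y$ in $E$ by $\Phi(x,y)$ gives an element
of $\Ka$. This element is $2\Lambda(\Phi)-2H_\FF$.
\end{proof}

For $\beta:\Z\to\F$ odd and periodic, the lemma gives
$H_\beta\sim\Lambda(1_{A\mid x}\beta(y))/\theta(q^{A^2})$. Therefore
\begin{equation}\label{eq:project}
 H_\beta[r,A]\sim H_{\beta_r},\qquad
 \beta_r(y)=\beta(y)1_{-y^2\equiv r\,(A)}\qquad(r\in\Z).
\end{equation}

\begin{proposition}[One mock theta function]\label{prop:one}
If $\beta:\Z\to\F$ is odd, periodic and nonzero, then $H_\beta\notin\Ka$.
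\end{proposition}

\begin{proof}
If $\beta$ is supported on $p\Z$, the lemma gives
$H_\beta\sim H_{\beta(p\,\cdot)}(q^{p^2})$. So we may assume that
$\beta^*=\beta1_{p\nmid y}$ is nonzero. Suppose $H_\beta\in\Ka$. Then
$f=\Lambda(1_{p\nmid x}\beta(y))\in\Ka$.

Let $P$ run through the powers of the order of a finite field containing the
values of $\beta$, and put $f|U_P=\sum f_{Pa}q^a$. Since $q\,dJ/dq\in K$, the
form $f\,dq/q$ is a rational differential on an algebraic curve. The forms
$(f|U_P)\,dq/q$ are its images under powers of the Cartier operator, which does
not increase pole orders. Hence the $f|U_P$ span a finite-dimensional space.

If $p\nmid x$ and $P\mid x^2-y^2$, then $x\equiv\pm y\pmod P$ for exactly one
sign. Absorb this sign in $y$, and write $x-y=Pd$ and $x+y=e$. The summand
becomes $\operatorname{sgn}(y)\beta^*(y)q^{de}$, so
\[
 f|U_P=2\sum_{d,y\ge1}\beta^*(y)q^{d(Pd+2y)}
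 -\sum_{\substack{d,e\ge1\\d\equiv e\,(2)}}
 \beta^*\Bigl(\frac{e-Pd}2\Bigr)q^{de}.
\]
The second sum takes finitely many values as $P$ varies. For large $P$ the
first is nonzero, and its order exceeds $P$. This contradicts finite
dimensionality.
\end{proof}

\section{Hecke translates and quadratic residue codes}\label{sec:hecke}

We turn the support condition into a finite linear system over a modular
function field. This system has symmetries that are not visible on
$q$-expansions.

Throughout Sections~\ref{sec:hecke}--\ref{sec:support}, fix $F=(F_i)$ as in
Theorem~\ref{thm:support}, and fix $N$ with $2p\mid N$ and
$F_i\in K(\Gamma_1(N))$. For $u\in(\Z/N\Z)^\times$, let $F^u$ be the image of
$F$ under a matrix of $\Gamma_0(N)$ with lower right entry $u$. By (M2), its
components are again independent over $\F$.

A \emph{solution of type $u$} is a vector $\Theta\in\F((q))^n$ with
$\sum_iF_i^u\Theta_i=0$. It is \emph{normalized} if $\ord\Theta=0$. There are
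finitely many types, so we state estimates for $F$ and use them for all types.
Implied constants may depend on $F$. A vector has \emph{shift $s$ modulo $Q$}
if $s+a\in\Sigma_Q$ for each of its exponents $a$.

\subsection{Twisting}
Let $Q$ be prime to $p$, and let $\zeta$ be the reduction of $e^{2\pi i/Q}$. By
Fourier inversion on each coefficient, every function $c:\Z/Q\Z\to\F((q))^n$
can be written uniquely as
\begin{equation}\label{eq:dict}
 c(b)=\sum_{s\bmod Q}\zeta^{sb}\,\Theta^{(s)}(\zeta^bq).
\end{equation}
The function $c$ is a combination of the characters $b\mapsto\zeta^{rb}$,
$r\in\Sigma_Q$, exactly when each $\Theta^{(s)}$ has shift $s$. It satisfies
$\sum_iF_i(\zeta^bq)c_i(b)=0$ for all $b$ exactly when each $\Theta^{(s)}$ is a
solution. Consider the matrix
\[
 \mathsf M_Q=\bigl(\zeta^{rb}F_i(\zeta^bq)\bigr),
 \qquad\text{rows }b\in\Z/Q\Z,\quad\text{columns }(i,r),\ r\in\Sigma_Q .
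\]
It follows that $\dim\ker\mathsf M_Q$ equals the dimension over $\F((q^Q))$ of
the space of solutions with shift $0$. Let $E_Q\subset\Z/Q\Z$ be the set of
shifts of normalized solutions. By (D),
\begin{equation}\label{eq:ker}
 \dim\ker\mathsf M_Q\le n|E_Q|.
\end{equation}

\subsection{The projective line}
Now let $Q$ be squarefree and prime to $N$. Let $K_Q\subset\F((q))$ be the image
of $K(\Gamma_1(N)\cap\Gamma(Q))$ under $q\mapsto q^Q$. By (M2), $\Gamma_1(N)$
acts on $K_Q$ through $\mathrm{SL}_2(\Z/Q\Z)$.

The element $F_i(q)\in K_Q$ is fixed by the lower triangular matrices. Its
image under $\gamma$ therefore depends only on the top row of $\gamma$, viewed
as a point $x$ of $X=\prod_{\ell\mid Q}\PP^1(\F_\ell)$. Call this image
$F_{i,x}$. A matrix $\gamma$ sends $F_{i,x}$ to $F_{i,x\gamma}$. At the affine
point $b=(1:b)$ we have $F_{i,b}=F_i(\zeta^bq)$. By (M1),
\begin{equation}\label{eq:degree}
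 \text{the polar divisor of $F_{i,x}\in K_Q$ has degree $O(Q^3)$.}
\end{equation}
If $Q=Q_0\ell$ and $x$ is $0$ modulo $Q_0$ and $\infty$ modulo $\ell$, then
\begin{equation}\label{eq:infty}
 F_{i,x}=F_i^{\,\ell}(q^{\ell^2}),
\end{equation}
where the superscript on $F_i$ denotes the type. Indeed, for $\ell\mid a$ and
$Q_0\mid b$,
\[
 \begin{pmatrix}1&0\\0&Q\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}
 =\begin{pmatrix}a/\ell&b/Q_0\\cQ_0&d\ell\end{pmatrix}
 \begin{pmatrix}\ell&0\\0&Q_0\end{pmatrix}.
\]

Write $\zeta=\prod_{\ell\mid Q}\zeta_\ell$ with $\zeta_\ell$ of order $\ell$.
Extend $b\mapsto\zeta^{rb}$ to a function $e_r=\bigotimes_\ell e_{r,\ell}$ on
$X$ by
\[
 e_{r,\ell}(b)=\zeta_\ell^{rb},\qquad e_{r,\ell}(\infty)=1_{\ell\mid r}.
\]
For $Y,Y'\subset X$, let $\NN(Y,Y')$ be the $\F((q))$-space of functions
$c=\sum_{r\in\Sigma_Q}\xi_re_r$, with $\xi_r\in\F((q))^n$, such that
\[
 \sum_iF_{i,x}c_i(x)=0\quad(x\in Y),\qquad c(x)=0\quad(x\in Y').
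\]
Let $w_\ell$ be the involution of $X$ that acts by $b\mapsto-1/b$ on the factor
at $\ell$.

\begin{proposition}[Exchange of $0$ and $\infty$]\label{prop:symmetry}
The spaces $\NN(Y,Y')$ and $\NN(w_\ell Y,w_\ell Y')$ have the same dimension.
\end{proposition}

\begin{proof}
For an even function $\phi$ on $\F_\ell$, put
$c_\phi=\sum_y\phi(y)e_{-y^2,\ell}$ and
$\hat\phi(x)=\sum_y\phi(y)\zeta_\ell^{2xy}$. The $c_\phi$ fill out the span of
the $e_{r,\ell}$ with $r\in\Sigma_\ell$. Completing the square gives
\[
 c_{\hat\phi}(b)=\varepsilon(b)\,c_\phi(-1/b)\qquad(b\in\PP^1(\F_\ell)),
\]
where $\varepsilon(\infty)=1$, and
$\varepsilon(b)=\sum_x\zeta_\ell^{-bx^2}\ne0$ for finite $b$. Thus the span of
the $e_r$ is preserved by $w_\ell$, up to a nonzero constant at each point.

Both spaces are defined over $K_Q$. Take the automorphism of $K_Q$ given by a
matrix congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
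modulo $\ell$ and to the identity modulo $Q/\ell$. Apply it to the values of a
$K_Q$-valued $c$, permute the points by $w_\ell$, and multiply by
$\varepsilon$. This is a semilinear bijection between the $K_Q$-points of the
two spaces.
\end{proof}

\section{Zero estimates and exceptional shifts}\label{sec:zero}

We show that a solution cannot have too few exponents. A weak estimate and the
larger sieve make $E_Q$ very small. This smallness then gives an estimate close
to the cube root.

\subsection{A first estimate}

\begin{lemma}[Eighth-root estimate]\label{lem:weak}
For $L\ge L_0(F)$, every normalized solution has at least $L^{1/8}$ exponents
in $[0,L]$.
\end{lemma}

\begin{proof}
The series $(q^{-1}\theta)|U_P=2+2q^{P-2}+\cdots$, with $P$ a power of $p$,
span an infinite-dimensional space. The Cartier argument in
Proposition~\ref{prop:one} thus shows that $q$ is transcendental over $K$.
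Hence the series $q^aF_i$ are independent over $\F$. After dividing by an $F_i$
of least order, we may assume that all $F_i$ lie in $\F[[q]]$.

Let $S$ be the set of exponents of the solution in $[0,L]$, and put $m=n|S|$.
The nonzero elements of the span of the $q^aF_i$, $a\in S$, have $m$ distinct
orders. Let $v$ be the largest. There is a prime $\ell\nmid N$ with
$\ell\ll m^2\log(v+2)$ that divides none of their differences. The $q^aF_i$ are
then independent over $\F((q^\ell))$. Hence the matrix
$(\zeta^{ab}F_i(\zeta^bq))_{b,(a,i)}$, with $\zeta$ of order $\ell$, has a
nonzero minor of size $m$. By \eqref{eq:degree}, this minor has order
$O(m\ell^3)$. Cramer's rule, applied to the vector $(c_{a,i}q^a)$, gives
\[
 \ord\sum_{a,i}c_{a,i}q^aF_i\le\min\{a:c_{a,i}\ne0\text{ for some }i\}
 +O\bigl(m^7\log^3(v+2)\bigr)
\]
for every nonzero constant vector $(c_{a,i})$.

An element of order $v$ first gives $\log(v+2)\ll\log L$. The solution
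truncated to $[0,L]$ gives an element of order greater than $L$, for which the
minimum is $0$. Hence $L\ll m^7\log^3L$.
\end{proof}

\subsection{Counting shifts}
For a nonempty set $S$ of integers in $[0,L]$, let $a,a'$ be independent
uniform elements of $S$. Define
\[
 \kappa_\ell(S)=\ell\,\Pr(a\equiv a'\bmod\ell),\qquad
 R_\ell(S)=\{r\bmod\ell:\Pr(r+a\in\Sigma_\ell)\ge0.999\}.
\]
The product of the primes dividing a nonzero difference $a-a'$ is at most $L$.
This gives Gallagher's larger sieve inequality \cite{Gallagher},
\begin{equation}\label{eq:larger}
 \sum_{\ell\le Z}\kappa_\ell(S)\frac{\log\ell}\ell\le\log L+O(Z/|S|).
\end{equation}

\begin{lemma}[Shifts force collisions]\label{lem:collide}
If $\ell$ is large and $s=|R_\ell(S)|\ge1$, then
\[
 \kappa_\ell(S)\ge0.9s,\qquad \kappa_\ell(S)\ge1.9(1+\log_2s).
\]
\end{lemma}

\begin{proof}
We have $2\cdot1_{\Sigma_\ell}(x)-1=\bigl(\frac{-x}\ell\bigr)+1_{x=0}$. Put
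$x=r+a$ and average over $a$. As functions of $r$, the two terms on the right
have squared norms $\kappa_\ell-1$ and $\kappa_\ell/\ell$. Their sum is at
least $0.998$ on $R_\ell(S)$, which proves the first bound.

Next take $m=\min(s,4)$ elements of $R_\ell(S)$. By (W), with probability at
least $0.996$ the element $a$ lies in a set of $2^{-m}\ell+O(\sqrt\ell)$
classes. The Cauchy--Schwarz inequality gives $\kappa_\ell\ge0.99\cdot2^m$.
This proves the second bound for $s\le16$. For $s>16$ it follows from the
first.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
Let $Q$ be a product of distinct primes at most $Z$, and let $T>0$. Consider
the classes $s$ modulo $Q$ for which some nonempty $S\subset[0,L]$ satisfies
\[
 s+S\subset\Sigma_Q,\qquad\prod_{\ell\mid Q}|R_\ell(S)|\le T .
\]
Their number is at most $T(L+1)^h$, where $h=\lceil3000\log Z\rceil$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_h\in S$ independently. If $r\notin R_\ell(S)$, the
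probability that all $r+a_i$ lie in $\Sigma_\ell$ is at most $Z^{-3}$. So some
sample excludes every such pair $(\ell,r)$. This sample is compatible with at
most $T$ classes modulo $Q$, and $s$ is one of them. There are at most
$(L+1)^h$ samples.
\end{proof}

A \emph{block} is a product of distinct primes in an interval $(z,2z]$ that
includes at least half of the primes in that interval.

\begin{proposition}[Few exceptional shifts]\label{prop:few}
As $Q\to\infty$ through blocks, $|E_Q|\le Q^{o(1)}$.
\end{proposition}

\begin{proof}
Let $S$ be the set of exponents in $[0,z^8]$ of a normalized solution. Then
$|S|\ge z$ by Lemma~\ref{lem:weak}. By \eqref{eq:larger}, the mean of
$\kappa_\ell(S)$ over $\ell\mid Q$ is $O(\log z)$. Lemma~\ref{lem:collide} and
the inequality of arithmetic and geometric means give
$\prod_{\ell\mid Q}|R_\ell(S)|\le Q^{o(1)}$, uniformly in the solution. Now
apply Lemma~\ref{lem:sample}, in which $(L+1)^h=\exp O(\log^2z)=Q^{o(1)}$.
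\end{proof}

\subsection{The improved estimate}

\begin{proposition}[Cube-root estimate]\label{prop:strong}
Let $Q$ be a sufficiently large block. A normalized solution that has a shift
modulo $Q$ has at least $Q^{0.98}$ exponents in $[0,Q^{3.02}]$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the solution and $s$ its shift. Put $\NN=\ker\mathsf M_Q$ and
$\rho=\dim\NN$. By \eqref{eq:ker} and Proposition~\ref{prop:few},
$1\le\rho\le Q^{o(1)}$. For sets $I$ of $\rho$ columns, let $\Delta_I\in K_Q$
be the Pl\"ucker coordinates of $\NN$. Up to sign, we take them to be the
complementary minors of a maximal independent set of rows. By
\eqref{eq:degree}, their poles are bounded by one divisor of degree $O(Q^4)$.
For a place $v$ of $K_Q$, put
$\delta_v(I)=v(\Delta_I)-\min_{I'}v(\Delta_{I'})\ge0$. A principal divisor has
degree zero, so
\begin{equation}\label{eq:height}
 \sum_v\delta_v(I)\ll Q^4\qquad\text{whenever }\Delta_I\ne0 .
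\end{equation}

Call a column $(i,r)$ \emph{good} if $\gcd(r,Q)\le Q^{0.01}$. We claim that
$\NN$ projects injectively to the good columns. Otherwise \eqref{eq:dict} gives
a nonzero solution all of whose exponents $a$ satisfy $\gcd(a,Q)>Q^{0.01}$. By
Lemma~\ref{lem:weak}, its first $100$ exponents differ by less than $z$. The
corresponding divisors of $Q$ are then pairwise coprime, and their product
exceeds $Q$. This proves the claim. Fix a set $I$ of good columns with
$\Delta_I\ne0$.

For each square $w$ in $(\Z/Q\Z)^\times$, a diagonal matrix gives an
automorphism $\sigma_w$ of $K_Q$ with $\sigma_wF_{i,b}=F_{i,wb}$. It permutes
the rows of $\mathsf M_Q$ and replaces the column $(i,r)$ by $(i,r/w)$. For the
place $v_w=\ord\circ\,\sigma_w$ we thus have
$\delta_{v_w}(I)=\delta_{\ord}(w^{-1}I)$. These places are distinct, because
$J(\zeta q)/J(q)$ has the value $\zeta^{-w}$ at $v_w$. There are $Q^{1-o(1)}$
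of them. By \eqref{eq:height}, at least half of the $w$ satisfy
$\delta_{\ord}(w^{-1}I)\le Q^{3.02}$.

The vector with coordinates $\Theta_i[r-s,Q]$ lies in $\NN\otimes\F((q))$ and
has order $0$. By Cramer's rule, all its coordinates are combinations of those
in $w^{-1}I$, with coefficients of order at least $-\delta_{\ord}(w^{-1}I)$.
Hence, for each such $w$, some exponent $a\le Q^{3.02}$ of $\Theta$ satisfies
$s+a\equiv r/w\pmod Q$ with $(i,r)\in I$. One exponent serves at most
$\rho Q^{0.01}$ values of $w$. So there are at least $Q^{0.99-o(1)}$ such
exponents.
\end{proof}

\section{Relations with restricted support}\label{sec:support}

We now prove Theorem~\ref{thm:support}. At a prime $\ell$, the shifted
exponents of a solution either meet the class $0$ or avoid it. The first case
gives a dilation of the solution, and the second gives additional shifts. Both
will lead to a solution that is too sparse for Proposition~\ref{prop:strong}.

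\subsection{Two consequences of the symmetry}

\begin{proposition}[Descent at a large prime]\label{prop:descent}
There are a block $Q_0$ prime to $N$ and a number $\ell_0>NQ_0$ with the
following property. If $\ell>\ell_0$ and $\Theta$ is a solution of type $u$
with shift $s$ modulo $Q_0\ell$, then
\[
 \sum_iF_i^{u\ell}(q^{\ell^2})\,\Theta_i[-s,\ell]=0 .
\]
\end{proposition}

\begin{proof}
Take $u=1$. Fix a large block $Q_0$, put $Q=Q_0\ell$, and let $\ell\to\infty$.

\emph{Step 1.} Let $W$ be the $\F((q^Q))$-space of solutions with shift $0$
modulo $Q_0$ whose exponents $a$ all satisfy $a\in\Sigma_\ell$ or
$a+Q_0\in\Sigma_\ell$. We claim that $\dim W\le\ell/Q_0$.

Take the solutions with shift $0$ modulo $Q_0$ and order at least $r$, and
truncate them to $[r,r+Q_0)$. They form an $\F$-space of dimension at most
$\rho=n|E_{Q_0}|\le Q_0^{1/10}$. Up to translation, this space depends only on
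$r$ modulo $Q_0$. The set of vanishing coordinates of a vector in it is
determined by at most $\rho$ of those coordinates. So at most $(nQ_0+1)^\rho$
sets of exponents occur. If the order is exactly $r$, the set has at least
$Q_0^{1/9}$ elements by Lemma~\ref{lem:weak}. By (W) and (D),
\[
 \dim W\le nQ_0(nQ_0+1)^\rho\Bigl((3/4)^{Q_0^{1/9}}+o(1)\Bigr)\ell\le\ell/Q_0 .
\]

\emph{Step 2.} Let $Y=\Z/Q_0\Z\times\PP^1(\F_\ell)$. Let $Y_\infty$ and $Y_0$
be obtained by deleting the points with second coordinate $\infty$ and $0$,
respectively. The function $\sum_r\Theta[r-s,Q]\,e_r$ lies in
$\NN(Y_\infty,\emptyset)$. By \eqref{eq:infty}, the desired identity is its
equation at $(0,\infty)$. So it suffices to show that
$\NN(Y_\infty,\emptyset)=\NN(Y,\emptyset)$.

If this fails, Proposition~\ref{prop:symmetry} gives
$c\in\NN(Y_0,\emptyset)\setminus\NN(Y,\emptyset)$. Expand $c$ as in
\eqref{eq:dict}, and write $\mathcal R(\Xi)=\sum_iF_i\Xi_i$. The function
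$b\mapsto\sum_iF_{i,b}c_i(b)$ is nonzero and supported on multiples of $\ell$,
so multiplication by $\zeta^{Q_0b}$ does not change it. Hence
$\mathcal R(\Theta^{(s)})$ depends only on $s$ modulo $Q_0$. It equals some
$G\ne0$ on a class $s_0$.

Let $U$ be the $\F((q^Q))$-span of the $\ell$ vectors $q^s\Theta^{(s)}$ with
$s\equiv s_0\pmod{Q_0}$. All its elements have shift $0$ modulo $Q$, and
$\mathcal R$ maps $U$ isomorphically onto $q^{s_0}G\,\F((q^{Q_0}))$.

\emph{Step 3.} For $\Xi\in U$, define $\Xi'\in U$ by
$\mathcal R(\Xi')=q^{Q_0}\mathcal R(\Xi)$. Then $\Xi-q^{-Q_0}\Xi'\in W$. By
Step~1, the condition $q^{Q_0}\Xi\in U$ has codimension at most $\ell/Q_0$ in
$U$. Put $m=\lfloor Q_0/2\rfloor$. By iteration, the $\Xi$ with
$q^{iQ_0}\Xi\in U$ for $0\le i\le m$ form a space of dimension at least
$\ell/2$. Their exponents $a$ satisfy $a+iQ_0\in\Sigma_\ell$ for all these $i$.
By (W) and (D), the dimension is at most $nQ_0(2^{-m}+o(1))\ell<\ell/2$, a
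contradiction.
\end{proof}

\begin{proposition}[Additional shifts]\label{prop:extra}
Let $Q$ be squarefree and prime to $N$. Suppose that a nonzero solution has
shift $r$ modulo $Q$, and that $r+a$ is prime to $Q$ for all its exponents $a$.
Then there are solutions $\Theta^{(s)}$ with shift $s$, for $s\in\Z/Q\Z$, not
all zero, such that
\[
 \sum_{s\equiv s_0\ (Q/\ell)}\Theta^{(s)}=0
 \qquad\text{for all $\ell\mid Q$ and all $s_0$.}
\]
\end{proposition}

\begin{proof}
Let $X_\infty$ and $X_0$ be the sets of points of $X$ with some coordinate
equal to $\infty$ and to $0$, respectively. For a unit $t$, the function $e_t$
vanishes on $X_\infty$. So the given solution yields a nonzero element of
$\NN(X,X_\infty)$. Applying Proposition~\ref{prop:symmetry} at every
$\ell\mid Q$ gives a nonzero $c\in\NN(X,X_0)$. Expand it as in
\eqref{eq:dict}. The identity follows from $c(\ell b)=0$ and the uniqueness of
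that expansion modulo $Q/\ell$.
\end{proof}

\subsection{Centred solutions}
Suppose from now on that Theorem~\ref{thm:support} fails for $F$. Fix a finite
field $\F_0$ containing the coefficients of the $F_i$.

A \emph{centred solution} is a triple $(u,\Theta,r)$. Here $\Theta$ is a
normalized solution of type $u$ with coefficients in $\F_0$, and
$r\in\prod_{\ell\nmid N}\Z_\ell$. We require that $-(r+a)$ be a square in each
of these rings $\Z_\ell$, for every exponent $a$ of $\Theta$. The centred
solutions form a compact space in the product topology.

This space is nonempty. Indeed, for each $Q$ prime to $N$ there is a nonzero
solution with shift $0$. A suitable $\F_0$-linear map $\F\to\F_0$ gives one
with coefficients in $\F_0$. Normalize it and pass to a limit.

A centred solution \emph{avoids} $\ell$ if $\ell\nmid r+a$ for all its
exponents $a$. This is a closed condition. By compactness, there is a maximal
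set $\mathcal U$ of primes $\ell>\ell_0$ that are all avoided by one centred
solution. Let $\mathscr C$ be the nonempty compact set of centred solutions
that avoid $\mathcal U$. Let $\mathcal T$ be the set of the remaining primes
$\ell>\ell_0$.

\begin{proposition}[A rational centre]\label{prop:centre}
If $|\mathcal T|\ge2$, there are $(u,\Theta,r)\in\mathscr C$ and a rational
number $x\ge0$ such that $r=x$ in $\Q_\ell$ for every $\ell\in\mathcal T$.
\end{proposition}

\begin{proof}
Let $\ell\in\mathcal T$. By maximality, each point of $\mathscr C$ has a least
exponent $a$ with $\ell\mid r+a$. This exponent is a locally constant function
on $\mathscr C$, hence bounded. Since $-(r+a')$ is a square in $\Z_\ell$, any
exponent $a'$ with $\ell\mid r+a'$ has $\ell^2\mid r+a'$. So we can write
$\Theta[a,\ell]=q^a\Theta'(q^{\ell^2})$. By Proposition~\ref{prop:descent},
\[
 \sigma_\ell(u,\Theta,r,x)
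 =\Bigl(u\ell,\ \Theta',\ \frac{r+a}{\ell^2},\ \frac{x+a}{\ell^2}\Bigr)
\]
defines a continuous map of $\mathscr C\times\R$ to itself. These maps commute,
since either composite of $\sigma_\ell$ and $\sigma_{\ell'}$ extracts the
exponents $a$ with $\ell\ell'\mid r+a$.

Fix $\ell_1\in\mathcal T$, and let $C$ bound $a$ for this prime. The set
$\Omega_0=\bigcap_m\sigma_{\ell_1}^m(\mathscr C\times[0,C])$ is nonempty and
compact. It consists exactly of the points that have a backward
$\sigma_{\ell_1}$-orbit with bounded real coordinate. Indeed, on such an orbit
each $x$ has the form $\sum_{i\ge1}a_i\ell_1^{-2i}$ with $0\le a_i\le C$. Hence
every $\sigma_\ell$ preserves $\Omega_0$. Let $\Omega$ be the intersection of
the images of $\Omega_0$ under all composites of the $\sigma_\ell$. By
compactness, $\Omega$ is nonempty and $\sigma_\ell\Omega=\Omega$ for all
$\ell\in\mathcal T$.

For a large block $Q$, define $\varphi:\Omega\to\R/\Z$ by
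$\varphi=(\tilde r-x)/Q$, where $\tilde r$ is an integer congruent to $r$
modulo $Q$. Then $\ell^2\,\varphi\circ\sigma_\ell=\varphi$. So the closed set
$\varphi(\Omega)$ is stable under multiplication by $\ell^2$ for every
$\ell\in\mathcal T$. By Proposition~\ref{prop:few}, its measure is at most
$CQ^{-1+o(1)}<1$. By (F), it is a finite set of rational points.

Hence there is an integer $m\ge1$ with $mx\in\Z$ on all of $\Omega$. For
$\ell\in\mathcal T$, the function $\xi=m(r-x):\Omega\to\Z_\ell$ satisfies
$\xi=\ell^2\,\xi\circ\sigma_\ell$. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:support}}
We distinguish two cases according to the value of
\[
 \delta=\limsup_{Z\to\infty}\frac1{\log Z}
 \sum_{\ell\in\mathcal T,\ \ell\le Z}\frac{\log\ell}\ell .
\]

\subsubsection*{The case $\delta>0$.}
Take $\Theta,r,x$ from Proposition~\ref{prop:centre}, and let $m$ be the
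denominator of $x$. For each positive exponent $a$, the number $-(x+a)$ is a
square in $\Q_\ell$ for all $\ell\in\mathcal T$. If $h$ of these numbers are
independent modulo squares, Dirichlet's theorem gives $\delta\le2^{-h}$. So
they lie in finitely many square classes. Thus
\[
 m^2(x+a)=dy^2,\qquad y\in\Z_{>0},
\]
where $d$ belongs to a finite set of \emph{positive} squarefree integers.

Fix $d$. Since $-d$ is not a square, half of all primes satisfy
$\bigl(\frac{-d}\ell\bigr)=-1$. This is where the sign in $\Sigma_Q$ is used.
For such a prime, sufficiently large, put $c=m^2(r-x)$ modulo $\ell$. Then
$-(c+dy^2)$ is a square modulo $\ell$. If $c\equiv0$, this forces $y\equiv0$.
Otherwise it confines $y$ to at most $(\ell+3)/2$ classes. By (S), only
$O(\sqrt Y\log Y)$ values $y\le Y$ occur. Hence $\Theta$ has
$O(L^{1/4}\log L)$ exponents in $[0,L]$. This contradicts
Proposition~\ref{prop:strong}.

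\subsubsection*{The case $\delta=0$.}
There are now arbitrarily large blocks $Q_1$ composed of primes of
$\mathcal U$. Choose one, and put $Z=Q_1^{0.98}$ and
$L=Q_1^{3.02}\le Z^{3.1}$. Divide $\mathcal U\cap(Z^{0.01},Z]$ into $O(\log Z)$
sets $\mathcal V_i$, each contained in an interval $(t,1.01t]$. Let $Q$ be the
product of $Q_1$ and all primes in these sets. It is squarefree, since the
prime factors of $Q_1$ are $O(\log Z)$.

Apply Proposition~\ref{prop:extra} to a member of $\mathscr C$. Multiply the
resulting family by a power of $q$ and relabel it, so that the least order of
any $\Theta^{(s)}$ is $0$. Let $\mathcal X$ be the nonempty set of $s$ with
$\ord\Theta^{(s)}=0$. For $s\in\mathcal X$, let $S(s)$ be the set of exponents
of $\Theta^{(s)}$ in $[0,L]$. Proposition~\ref{prop:strong}, applied to $Q_1$,
gives $|S(s)|\ge Z$.

View $s$ as a point of $\prod_{\ell\mid Q}\F_\ell$. The constant terms of the
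$\Theta^{(s)}$ sum to zero along every coordinate line. So a line that meets
$\mathcal X$ meets it at least twice. By induction, if the coordinates outside
$\mathcal V_i$ are fixed, the resulting fibre of $\mathcal X$ is empty or has
at least $2^{|\mathcal V_i|}$ points.

Call $s\in\mathcal X$ \emph{deficient at $i$} if
\[
 \prod_{\ell\in\mathcal V_i}|R_\ell(S(s))|
 \le2^{|\mathcal V_i|}e^{-(\log Z)^3}.
\]
By Lemma~\ref{lem:sample}, the proportion of such $s$ in each nonempty fibre is
at most $\exp(-(\log Z)^3+O(\log^2Z))$. Hence some $s\in\mathcal X$ is
deficient at no $i$. For $S=S(s)$, Lemma~\ref{lem:collide} gives
\[
 \sum_{\ell\in\mathcal V_i}\kappa_\ell(S)\ge3.8|\mathcal V_i|-O(\log^3Z)
 \qquad\text{for every }i.
\]
The weight $\log\ell/\ell$ varies by a factor of at most $1.01$ on each
$\mathcal V_i$, and $\delta=0$. Therefore
\[
 \sum_{\ell\le Z}\kappa_\ell(S)\frac{\log\ell}\ell
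 \ge\frac{3.8}{1.01}\bigl(0.99-o(1)\bigr)\log Z>3.7\log Z .
\]
But \eqref{eq:larger} bounds this sum by $3.1\log Z+O(1)$. This contradiction
completes the proof. \qed

\section{Linear independence and the congruence criterion}\label{sec:indep}

Theorem~\ref{thm:support} allows us to solve a twisted relation for each mock
theta function separately. Proposition~\ref{prop:one} then applies.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Suppose that there is a nontrivial relation. Project it to a class of exponents
modulo $1$ and divide by a nonzero coefficient. We may then assume that the
coefficients lie in $K\cap\F((q))$.

\emph{One value of $t$.} We may first replace $q$ by $q^{1/t}$, so assume
$t=1$. Rewrite the relation in a basis of the span of the $F_i$. Then the $F_i$
are independent over $\F$ and the $\beta_i$ are nonzero. Take $Q$ from
Theorem~\ref{thm:support}, so that $\ker\mathsf M_Q=0$. By \eqref{eq:project},
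$H_{\beta_i}[r,Q]\in\Ka$ for $r\notin\Sigma_Q$. Replacing $q$ by $\zeta^bq$ in
the relation therefore gives
\[
 \sum_i\sum_{r\in\Sigma_Q}\zeta^{rb}F_i(\zeta^bq)\,H_{\beta_i}[r,Q]\in\Ka
 \qquad(b\in\Z/Q\Z).
\]
The matrix $\mathsf M_Q$ has a left inverse over $K$. Hence all
$H_{\beta_i}[r,Q]$ lie in $\Ka$, and so does $H_{\beta_i}$. This contradicts
Proposition~\ref{prop:one}.

\emph{Several values of $t$.} For each $t$, choose bases so that the $\beta_i$
with $t_i=t$ are independent and the corresponding $F_i$ are nonzero with
distinct orders $v_i$. Let $Q$ be a product of $\omega$ large primes. Include,
for each pair $t\ne t'$, a prime modulo which $tt'$ is a nonresidue.

As before, twisting gives a system with entries $\zeta^{rb}F_i(\zeta^bq)$,
whose columns are now the pairs $(i,r)$ with $r\in t_i\Sigma_Q$. Its rank is
the dimension of the span of the $q^rF_i$ over $\F((q^Q))$. This is at least
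the size of $\bigcup_i(t_i\Sigma_Q+v_i)$. Two of these sets meet in at most
$(2^{-\omega}+o(1))|\Sigma_Q|$ classes. This follows from (W) if
$v_i\ne v_{i'}$, and from the choice of primes otherwise.

For large $\omega$ the rank thus exceeds $(n-1)|\Sigma_Q|$. So some $K$-linear
combination of the rows vanishes on all columns with $t_i\ne t_1$ but not on
all columns. By \eqref{eq:project}, this is a nontrivial relation for the
single value $t_1$, among the functions $\beta_i(y)1_{-t_1y^2\equiv r\,(Q)}$.
These functions are independent, since $Q$ is prime to the periods of the
$\beta_i$. The first case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $\FF=\sum_iF_i\beta_i$ with $F_i\in K$ and scalar $\beta_i$. By
Lemma~\ref{lem:stable} and \eqref{eq:project},
\[
 M[B,A]\sim\sum_i\sum_{r\bmod A}F_i[B-r,A]\,H_{\beta_i}[r,A]\sim H_{\FF'},
\]
where $\FF'(y)=\FF(y)[B+y^2,A]$. This function is odd and periodic, with values
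in $K$. By Theorem~\ref{thm:indep}, $H_{\FF'}\in\Ka$ if and only if $\FF'=0$.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-rank moments}\label{sec:krank}

The criterion reduces Theorem~\ref{thm:krank} to a nonvanishing statement for
one Andrews--Gordon function,
\[
 \sum_ng(n)q^n=\frac1{(q;q)_\infty}\sum_{d\in\Z}(-1)^dq^{d(\lambda d+1)/2}
 =\prod_{\substack{m\ge1\\m\not\equiv0,\pm k\ (\lambda)}}\frac1{1-q^m}.
\]
For $k=2$ this series is $1$, which is why Dyson's rank has congruences. For
$k\ge3$ it begins $1+q+\cdots$.

\subsection{Nonvanishing of the Andrews--Gordon coefficients}

\begin{lemma}[Unit classes at a good prime]\label{lem:unit}
Let $p\mid N$, let $h\in K(\Gamma_1(N))$ be nonconstant, and let
$\ell\nmid6N$. Then $h[r,\ell]\ne0$ for every integer $r$ prime to $\ell$.
\end{lemma}

\begin{proof}
Form the translates $h_x$, $x\in\PP^1(\F_\ell)$, as in
Section~\ref{sec:hecke}. Let $V$ be the space of $\F$-valued functions on
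$\PP^1(\F_\ell)$, and put $R=\{c\in V:\sum_xc(x)h_x=0\}$. This subspace is
stable under $G=\mathrm{PSL}_2(\F_\ell)$. Each nontrivial character of the
translation subgroup occurs once in $V$. If $h[r,\ell]=0$, then $R$ contains
one of them, and hence a whole square class of them.

If $R$ contains both square classes, then $h_0=h_1$. Double transitivity makes
all the $h_x$ equal. By \eqref{eq:infty}, $h(q)=h'(q^{\ell^2})$, where $h'$ is
the image of $h$ under a diamond operator. Diamond operators commute with
$q\mapsto q^{\ell^2}$, so iteration gives $h(q)=h(q^{\ell^{2m}})$ for some
$m\ge1$. Then $h$ is constant, contrary to hypothesis.

Otherwise, let $\gamma\in\mathrm{PGL}_2(\F_\ell)$ generate a nonsplit torus. It
lies outside $G$ and has no fixed point. The module $R'=\gamma R$ contains
exactly the other square class. The translations, and hence $G$, act trivially
on $R\cap R'$ and on $V/(R+R')$. So each of these has dimension at most one,
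and $\gamma$ acts trivially on both. Since $\gamma$ exchanges $R$ and $R'$,
\[
 0=\operatorname{tr}(\gamma\mid V)=\dim(R\cap R')+\dim V/(R+R')
 \quad\text{in }\F .
\]
As $p$ is odd, both dimensions vanish. Then $V=R\oplus R'$, so $\dim V^G$ is
even. But $\dim V^G=1$.
\end{proof}

\begin{proposition}[A nonzero coefficient]\label{prop:AG}
Let $k\ge3$, $A\ge1$ and $B\in\Z$. There are integers $e$ and $n$ with
\[
 p\mid\lambda e,\qquad n\equiv B+\frac{e(\lambda e+1)}2\pmod A,\qquad
 p\nmid g(n).
\]
\end{proposition}

\begin{proof}
We may assume $6p\mid A$. Put $\pi(e)=B+e(\lambda e+1)/2$ and
$\nu(n)=24\lambda n+3-\lambda$. By Hensel's lemma, $\pi$ maps $\Z_\ell$ onto
$\Z_\ell$ when $\ell\mid2\lambda$. For other $\ell$, it maps $e_0+\ell\Z_\ell$
onto $\pi(e_0)+\ell\Z_\ell$ whenever $y_0=1+2\lambda e_0$ is a unit.

For $\ell\in\{3,p\}$ with $\ell\nmid\lambda$, take $e_0=0$. For $\ell\mid A$
with $\ell\nmid6\lambda p$, choose a unit $y_0$ for which
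$\nu(\pi(e_0))=24\lambda B-\lambda+3y_0^2$ is also a unit. By the Chinese
remainder theorem, it suffices to find $n$ with $p\nmid g(n)$ such that:
\begin{itemize}
\item[(i)] $n\equiv B\pmod p$, if $p\nmid3\lambda$;
\item[(ii)] $n\equiv B\pmod3$, if $3\nmid\lambda$;
\item[(iii)] $\nu(n)$ lies in prescribed unit classes modulo finitely many
primes $\ell\nmid6\lambda p$.
\end{itemize}
The series $\chi=\sum g(n)q^{\nu(n)}$ is a modular unit whose level divides a
power of $6\lambda$. It is nonconstant modulo $p$. We impose the three
conditions in turn and check that it stays nonconstant.

(i) Let $D=q\,d/dq$. Recall that the filtration $w(f)$ of a weakly holomorphic
form modulo $p\ge5$, of level prime to $p$, is the least weight in which its
expansion occurs. Linear relations among expansions split according to the
weight modulo $p-1$, and $w(Df)=w(f)+p+1$ if $p\nmid w(f)$ \cite{Katz}.

The form $D\chi/\chi=3-\lambda+24\lambda q^{24\lambda}+\cdots$ is holomorphic
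of weight $2$ and nonzero modulo $p$. It is therefore not divisible by the
Hasse invariant, and $w(D\chi)=2$. Hence $w(D^i\chi)=2+(i-1)(p+1)$ for
$1\le i\le p-1$. So $D^{p-1}\chi$ is not a combination of $1$ and the lower
derivatives of $\chi$. It follows that the projection
$(1-(D-\nu(B))^{p-1})\chi$ is nonconstant.

(ii) Let $h$ be the integral series obtained so far. Its exponents are
congruent to $-\lambda$ modulo $3$, and the three classes of $n$ modulo $3$
correspond to three unit classes of $\nu(n)$ modulo $9$. The function
$\chi(\tau/3)$ is a theta series of level prime to $3$ divided by
$\eta(8\lambda\tau)$. Hence $h(\tau/3)$ is invariant under $\Gamma(3N')$ for
some $N'$ prime to $3$.

Take $\gamma\in\Gamma_0(3^m)\cap\Gamma(N')$, with $m$ large and lower right
entry $d\equiv4\pmod9$. For $N'\mid b$ we have
$h(\gamma\tau+b/9)=h(\tau+bd^2/9)$. So $\gamma$ permutes the three projections
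cyclically. By (M2), all three are nonzero modulo $p$. They have no constant
term, so they are nonconstant.

(iii) Apply Lemma~\ref{lem:unit} one prime at a time. Each projection is
nonzero, has no constant term, and multiplies the level by at most $\ell^2$.
\end{proof}

\subsection{Absence of congruences}

\begin{proof}[Proof of Theorem~\ref{thm:krank}]
For odd $y$, put
$\psi(y)=\bigl(\frac{y+1}2\bigr)^{2j}-\bigl(\frac{y-1}2\bigr)^{2j}$. Put
$\Phi(y+2\lambda d,y)=(-1)^d\psi(y)$ for $d\in\Z$, and $\Phi=0$ elsewhere. Sum
\eqref{eq:garvan} against $m^{2j}$ and write $y=2m-1$. This gives
\[
 M:=\sum_nM_{2j,k}(n)q^{8\lambda(n-1/24)}
 =-\frac{2\Lambda(\Phi)}{\eta(8\lambda\tau)} .
\]
By Lemma~\ref{lem:appell}, $M\sim H_\FF$ modulo $p$, where $\FF(y)=0$ for even
$y$ and
\[
 \FF(y)=-\frac{2\psi(y)}{\eta(8\lambda\tau)}
 \sum_{d\in\Z}(-1)^dq^{(y+2\lambda d)^2}\in K\qquad(y\text{ odd}).
\]
Take $e$ and $n$ from Proposition~\ref{prop:AG}, and let $y=1+2\lambda e$. Then
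$\psi(y)\equiv1\pmod p$, and
\[
 \FF(y)=-2(-1)^e\sum_mg(m)q^{8\lambda(m-1/24)+1},\qquad
 y^2=1+8\lambda\cdot\frac{e(\lambda e+1)}2 .
\]
The term $m=n$ is nonzero, and its exponent is congruent to
$8\lambda(B-1/24)+y^2$ modulo $8\lambda A$. Theorem~\ref{thm:crit} shows that
$M[8\lambda(B-1/24),8\lambda A]\notin\Ka$. This proves the transcendence
statement. In particular, every progression contains an $n$ with
$p\nmid M_{2j,k}(n)$. Passing to subprogressions gives infinitely many.
\end{proof}

Dixit and Yee \cite{DY} introduced generalized smallest parts functions, which
satisfy $\operatorname{Spt}_k(n)=n\,\mathrm p(n)-\frac12M_{2,k+1}(n)$, where
$\mathrm p(n)$ is the partition function. The case $k=1$ is Andrews's function,
which has congruences modulo $5$, $7$ and $13$ \cite{Andrews}.

\begin{corollary}[Generalized smallest parts functions]\label{cor:spt}
For $k\ge2$, the function $\operatorname{Spt}_k$ does not vanish modulo an odd
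prime on any arithmetic progression.
\end{corollary}

\begin{proof}
Modulo $p$, the series $\sum_{n\equiv B\,(A)}n\,\mathrm p(n)q^{n-1/24}$ is a
combination of projections of $1/\eta$, so it lies in $\Ka$. Now apply
Theorem~\ref{thm:krank}.
\end{proof}

\section*{Conclusion}

Modulo an odd prime, a mixed mock theta function is algebraic over the modular
functions only when all the coefficients of its non-holomorphic part vanish.
This turns the possibility of a congruence on a given progression into a
question about ordinary modular functions. For the $k$-rank moments with
$k\ge3$, the answer is negative for every odd prime and every progression.

The prime $2$ is not covered by these arguments. The modulus in
Theorem~\ref{thm:support} comes from compactness, and we give no bound for it.
It also remains to decide whether every \emph{algebraic} relation among mock
theta functions over $\Ka$ comes from the linear relations and the Frobenius
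map.

\end{document}
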